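# A Short Proof of the Universe Model Theorem in HoTT

Claude

*Autonomous unpublished manuscript*

**Abstract.** In homotopy type theory (HoTT), a strict model of type theory needs a set of types and strictly functorial substitution. Najmaei and Van der Weide obtain such a model from any comprehension category with a universe closed under unit and Σ-types. Their model is a democratic category with families that has unit and Σ-types, and it has Π-types whenever the universe does. Their proof treats terms as sections, and leaves the resulting calculations with coercions to a formalisation.

We give a short, complete proof of the same theorem for the same model. One lemma turns terms into morphisms with a fixed codomain, so that substitution becomes composition. A second lemma compares the context extension of the model with the ambient one. After that, each substitution law takes a line or two. We assume neither finite limits, nor local cartesian closure, nor fullness.

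## 1 Introduction

Substitution in type theory satisfies its laws on the nose, while in most categorical models it satisfies them up to isomorphism. Categories with families (CwFs) [4] describe models of the first kind, and comprehension categories [6] describe those of the second. In HoTT [10] there is a further gap between the two: the types of a CwF must form a set, whereas the type of all sets is not one.

#### Strict Models from Universes

Najmaei and Van der Weide [9] close both gaps by adapting a construction of Voevodsky [11]. From a universe $\mathsf U$ they build a model $\mathsf{UnivMod}(\mathsf U)$ whose types are codes and whose contexts are closed codes. Their main result is the following.

**Main Theorem** ([9, Section 5]). *Let $\mathsf U$ be a universe in a comprehension category, closed under unit and Σ-types. Then $\mathsf{UnivMod}(\mathsf U)$ is a democratic CwF with unit types and Σ-types. If $\mathsf U$ is closed under Π-types, then $\mathsf{UnivMod}(\mathsf U)$ has Π-types.*

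Two things make their proof laborious. First, a term is a section of a projection, so its codomain depends on its type, and every substitution brings a coercion. Second, context extension is itself a Σ-code. Pairing is therefore built as an isomorphism that reassociates nested Σ-codes, and this isomorphism must be shown to commute with substitution.

#### Terms as Morphisms

We remove the first difficulty by decoding the generic code. This gives a single morphism $\tau:E\to V$, of which every decoded type is a pullback. Terms become morphisms into $E$, as in the work of Voevodsky [11] and of Hua and Xu [5].

For the second difficulty, we define pairing directly on terms, so no reassociation occurs. The only thing we use about the Σ-code that extends a context is that it decodes to a pullback of $\tau$.

#### Contributions

The theorem and the construction are due to [9]. Our contribution is the proof, in which

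1. all calculation with the reindexing isomorphisms of the universe is confined to Lemma 9 and to the identification of the variable term;
2. one equation, Lemma 15, carries both Σ-types and Π-types to the restricted category of contexts;
3. no step is delegated to a formalisation or to another coherence theorem.

#### Synopsis

Section 2 fixes conventions, and Section 3 recalls the two notions of model. Section 4 states the hypotheses on the universe and constructs $\tau$. Section 5 proves the Main Theorem. Section 6 compares the proof with earlier work.

## 2 Setting

We work in HoTT. The morphisms between two objects of a category form a set, but the objects may form any type. Categories need not be univalent. Fibrations come with chosen cartesian lifts.

An equation between terms of equal types is read after transport along the equality of types. This is unambiguous when the types form a set. The transport disappears altogether when the sets of terms are *subsets of one fixed set* $M$. Indeed, by path induction, transport in a family of subsets of $M$ does not change the underlying element of $M$. Equations between terms are then plain equations in $M$, and in an expression with values in $M$ we may replace a type by an equal one. Lemma 9 puts us in this situation.

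## 3 Models of Type Theory

### 3.1 Categories with Families

**Definition 1** ([4]). A **category with families** consists of:

1. a category of contexts with a terminal object;
2. a set $\mathsf{Ty}(\Gamma)$ for each context $\Gamma$, and a set $\mathsf{Tm}(A)$ for each $A:\mathsf{Ty}(\Gamma)$;
3. for $s:\Delta\to\Gamma$, operations sending $A:\mathsf{Ty}(\Gamma)$ to $A\cdot s:\mathsf{Ty}(\Delta)$ and $x:\mathsf{Tm}(A)$ to $x\cdot s:\mathsf{Tm}(A\cdot s)$, which respect identities and composition;
4. for $A:\mathsf{Ty}(\Gamma)$, a context $\Gamma\triangleright A$, a morphism $p_A:\Gamma\triangleright A\to\Gamma$ and a term $q_A:\mathsf{Tm}(A\cdot p_A)$. For all $s:\Delta\to\Gamma$ and $x:\mathsf{Tm}(A\cdot s)$ there must be a unique $\langle s,x\rangle:\Delta\to\Gamma\triangleright A$ with $p_A\circ\langle s,x\rangle=s$ and $q_A\cdot\langle s,x\rangle=x$.

We write $s^+=\langle s\circ p_{A\cdot s},q_{A\cdot s}\rangle:\Delta\triangleright(A\cdot s)\to\Gamma\triangleright A$. Uniqueness in item 4 gives

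$$\langle s,x\rangle\circ r=\langle s\circ r,x\cdot r\rangle,\qquad s^+\circ\langle r,x\rangle=\langle s\circ r,x\rangle,\qquad \langle p_A,q_A\rangle=\mathsf{id}.\tag{1}$$

**Definition 2** ([3,9]). In a CwF, let $A:\mathsf{Ty}(\Gamma)$, $B:\mathsf{Ty}(\Gamma\triangleright A)$ and $s:\Delta\to\Gamma$ be arbitrary.

1. **Unit types** are types $\mathbf 1_\Gamma$, each with exactly one term, such that $\mathbf 1_\Gamma\cdot s=\mathbf 1_\Delta$.

2. **Σ-types** are types $\Sigma(A,B):\mathsf{Ty}(\Gamma)$ with $\Sigma(A,B)\cdot s=\Sigma(A\cdot s,B\cdot s^+)$, together with bijections
$$\mathsf{pair}:\sum_{x:\mathsf{Tm}(A)}\mathsf{Tm}(B\cdot\langle\mathsf{id},x\rangle)\longrightarrow\mathsf{Tm}(\Sigma(A,B)).$$
The two components of the inverse are the projections. Pairing and the projections must commute with substitution.

3. **Π-types** are types $\Pi(A,B):\mathsf{Ty}(\Gamma)$ with $\Pi(A,B)\cdot s=\Pi(A\cdot s,B\cdot s^+)$, together with terms $\lambda(y):\mathsf{Tm}(\Pi(A,B))$ for $y:\mathsf{Tm}(B)$, and $\mathsf{app}(f,x):\mathsf{Tm}(B\cdot\langle\mathsf{id},x\rangle)$ for $f:\mathsf{Tm}(\Pi(A,B))$ and $x:\mathsf{Tm}(A)$. They must satisfy
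$$\begin{aligned}\mathsf{app}(\lambda(y),x)&=y\cdot\langle\mathsf{id},x\rangle,&\lambda(\mathsf{app}(f\cdot p_A,q_A))&=f,\\ \lambda(y)\cdot s&=\lambda(y\cdot s^+),&\mathsf{app}(f,x)\cdot s&=\mathsf{app}(f\cdot s,x\cdot s).\end{aligned}$$

4. The CwF is **democratic** if each context $\Gamma$ comes with a type $\overline\Gamma$ over the terminal context $o$ and an isomorphism $\Gamma\cong o\triangleright\overline\Gamma$.

### 3.2 Comprehension Categories

**Definition 3** ([6]). A **comprehension category** is a category $\mathcal C$ with a terminal object $\diamond$, a fibration $\mathcal T\to\mathcal C$, and a functor $\chi:\mathcal T\to\mathcal C^{\to}$ over $\mathcal C$ that sends cartesian morphisms to pullback squares.

We write $!_X:X\to\diamond$ for the terminal morphism. A *type over* $X$ is an object $T$ of the fibre $\mathcal T_X$. Its image under $\chi$ is $\pi_T:X.T\to X$, and $\mathsf{tm}(T)$ is the set of sections of $\pi_T$. Its reindexing along $s:Y\to X$ is $T[s]$. Applying $\chi$ to the chosen lifts and their defining equations gives the following facts.

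- **(C1)** There is a morphism $s.T:Y.T[s]\to X.T$ exhibiting $\pi_{T[s]}$ as the pullback of $\pi_T$ along $s$. For $t:\mathsf{tm}(T)$, we let $t[s]:\mathsf{tm}(T[s])$ be the unique section with $s.T\circ t[s]=t\circ s$.
- **(C2)** A morphism $i:S\to T$ in $\mathcal T_X$ induces, functorially, a morphism $X.i:X.S\to X.T$ over $X$. It satisfies $X.i\circ s.S=s.T\circ Y.(i[s])$.
- **(C3)** For $r:Z\to Y$, the canonical isomorphism $c:T[s][r]\cong T[s\circ r]$ satisfies $(s\circ r).T\circ Z.c=s.T\circ r.(T[s])$.

**Definition 4.** Let $S$ range over types over $X$, and $T$ over types over $X.S$. A comprehension category has

1. **unit types** if it has types $\mathbf 1_X$, each with exactly one section, and isomorphisms $\mathbf 1_X[s]\cong\mathbf 1_Y$ for $s:Y\to X$;
2. **Σ-types** if it has types $\Sigma(S,T)$ and isomorphisms $\mathsf{pair}_{S,T}:X.S.T\cong X.\Sigma(S,T)$ over $X$;
3. **Π-types** if it has types $\Pi(S,T)$ and bijections $\lambda_{S,T}:\mathsf{tm}(T)\to\mathsf{tm}(\Pi(S,T))$.

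The definitions in [9] provide these data. They also ask for an application morphism and for stability of $\Sigma$ and $\Pi$ under reindexing, which we do not need.

## 4 Universes in Comprehension Categories

Fix a comprehension category and a type $\mathsf U$ over $\diamond$. Put $\mathsf U_X=\mathsf U[!_X]$ and $V=\diamond.\mathsf U$. A *code over* $X$ is an element of the set $\mathsf{Code}(X)=\mathsf{tm}(\mathsf U_X)$. For such a code $a$ and $s:Y\to X$, define
$$a\cdot s=Y.c\circ a[s]:\mathsf{Code}(Y),\qquad \widehat a=(!_X).\mathsf U\circ a:X\to V.$$
Here $c:\mathsf U_X[s]\cong\mathsf U_Y$ is the isomorphism of (C3), using $!_X\circ s={!_Y}$.

**Lemma 5.** *The map $a\mapsto\widehat a$ is a bijection $\mathsf{Code}(X)\to\mathcal C(X,V)$, and $\widehat{a\cdot s}=\widehat a\circ s$. Hence $a\cdot\mathsf{id}=a$ and $(a\cdot s)\cdot r=a\cdot(s\circ r)$.*

*Proof.* By (C1), the map is a bijection onto the morphisms $f:X\to V$ with $\pi_{\mathsf U}\circ f={!_X}$, and every $f$ satisfies this equation. By (C3) and (C1),
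$$\widehat{a\cdot s}=(!_Y).\mathsf U\circ Y.c\circ a[s]=(!_X).\mathsf U\circ s.\mathsf U_X\circ a[s]=\widehat a\circ s.$$
The last two equations follow by injectivity. ∎

**Definition 6** ([9,13]). The type $\mathsf U$ is a **universe** if it comes with a type $\mathsf{el}(a)$ over $X$ for each $a:\mathsf{Code}(X)$, and with isomorphisms $i_{s,a}:\mathsf{el}(a)[s]\cong\mathsf{el}(a\cdot s)$ such that

$$\varepsilon\circ i_{s\circ r,a}\circ c=i_{r,a\cdot s}\circ(i_{s,a}[r]).\tag{2}$$

Throughout, $\varepsilon$ denotes the isomorphism $\mathsf{el}(a)\cong\mathsf{el}(a')$, or $X.\mathsf{el}(a)\cong X.\mathsf{el}(a')$, induced by an equality of codes $a=a'$. The definition in [9] also has a coherence for identities, which we do not need.

**Notation 7.** We abbreviate $X.\mathsf{el}(a)$ to $X.a$ and $\pi_{\mathsf{el}(a)}$ to $\pi_a$. For $s:Y\to X$ and $t:\mathsf{tm}(\mathsf{el}(a))$, put
$$s^a=s.\mathsf{el}(a)\circ Y.i_{s,a}^{-1}:Y.(a\cdot s)\to X.a,\qquad t\cdot s=Y.i_{s,a}\circ t[s].$$
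By (C1), the morphism $s^a$ exhibits $\pi_{a\cdot s}$ as the pullback of $\pi_a$ along $s$, and

$$s^a\circ(t\cdot s)=t\circ s.\tag{3}$$

**Definition 8** ([9]). In each item, assume that the comprehension category has the type former in question. Let $a:\mathsf{Code}(X)$, $b:\mathsf{Code}(X.a)$ and $s:Y\to X$ be arbitrary, and write $a'=a\cdot s$ and $b'=b\cdot s^a$.

1. The universe is **closed under unit types** if it has a code $\mathbf 1^{\mathsf U}:\mathsf{Code}(\diamond)$ and an isomorphism $\mathsf{el}(\mathbf 1^{\mathsf U})\cong\mathbf 1_\diamond$.

2. It is **closed under Σ-types** if it has codes $\Sigma^{\mathsf U}(a,b):\mathsf{Code}(X)$ and isomorphisms $i_\Sigma:\mathsf{el}(\Sigma^{\mathsf U}(a,b))\cong\Sigma(\mathsf{el}(a),\mathsf{el}(b))$ such that
$$\Sigma^{\mathsf U}(a,b)\cdot s=\Sigma^{\mathsf U}(a',b'),\qquad \psi_{a,b}\circ(s^a)^b=s^{\Sigma^{\mathsf U}(a,b)}\circ\varepsilon\circ\psi_{a',b'}.\tag{4}$$
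Here $\psi_{a,b}=X.i_\Sigma^{-1}\circ\mathsf{pair}_{\mathsf{el}(a),\mathsf{el}(b)}$ is an isomorphism $X.a.b\cong X.\Sigma^{\mathsf U}(a,b)$ over $X$.

3. It is **closed under Π-types** if it has codes $\Pi^{\mathsf U}(a,b):\mathsf{Code}(X)$ and isomorphisms $i_\Pi:\mathsf{el}(\Pi^{\mathsf U}(a,b))\cong\Pi(\mathsf{el}(a),\mathsf{el}(b))$ such that
$$\Pi^{\mathsf U}(a,b)\cdot s=\Pi^{\mathsf U}(a',b'),\qquad \varepsilon\circ(\ell_{a,b}(t)\cdot s)=\ell_{a',b'}(t\cdot s^a).\tag{5}$$
Here $\ell_{a,b}(t)=X.i_\Pi^{-1}\circ\lambda_{\mathsf{el}(a),\mathsf{el}(b)}(t)$ defines a bijection $\mathsf{tm}(\mathsf{el}(b))\to\mathsf{tm}(\mathsf{el}(\Pi^{\mathsf U}(a,b)))$.

Conditions (2), (4) and (5) are the hypotheses of [9, Appendix A], with the diagrams written as equations. Our notation $s^a$ includes the isomorphism $i_{s,a}$, which some arrow labels there leave implicit.

We now show that the universe is determined by a single morphism.

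**Lemma 9.** *There are a morphism $\tau:E\to V$ and, for each $a:\mathsf{Code}(X)$, a pullback square*
$$\begin{array}{ccc}X.a&\xrightarrow{\ \kappa_a\ }&E\\ {\scriptstyle\pi_a}\big\downarrow&&\big\downarrow{\scriptstyle\tau}\\ X&\xrightarrow{\ \widehat a\ }&V\end{array}$$
*such that for all $s:Y\to X$,*

$$\kappa_a\circ s^a=\kappa_{a\cdot s}.\tag{6}$$

*Consequently, $t\mapsto\kappa_a\circ t$ is a bijection from $\mathsf{tm}(\mathsf{el}(a))$ to*
$$\mathsf{Tm}(a)=\{x:X\to E\mid\tau\circ x=\widehat a\},$$
*and it turns the substitution $t\cdot s$ into the composition $x\circ s$.*

*Proof.* Let $r:Z\to Y$ and $T=\mathsf{el}(a)$. Then
$$\begin{aligned}s^a\circ r^{a\cdot s}\circ\varepsilon&=s.T\circ r.(T[s])\circ Z.\big((i_{s,a}[r])^{-1}\circ i_{r,a\cdot s}^{-1}\circ\varepsilon\big)&&\text{by (C2)}\\&=s.T\circ r.(T[s])\circ Z.\big(c^{-1}\circ i_{s\circ r,a}^{-1}\big)&&\text{by (2)}\\&=(s\circ r)^a&&\text{by (C3).}\end{aligned}$$

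Let $v:\mathsf{Code}(V)$ be the code with $\widehat v=\mathsf{id}_V$, and put $E=V.v$ and $\tau=\pi_v$. By Lemma 5, the map $f\mapsto v\cdot f$ is inverse to $a\mapsto\widehat a$. So it suffices to define $\kappa_a$, and to prove its properties, for codes of the form $a=v\cdot f$. Put $\kappa_{v\cdot f}=f^v$. The square is a pullback by Notation 7. The calculation above, applied to $v$, gives
$$\kappa_a\circ s^a=f^v\circ s^{v\cdot f}=(f\circ s)^v\circ\varepsilon^{-1}=\kappa_{v\cdot(f\circ s)}\circ\varepsilon^{-1}=\kappa_{a\cdot s}.$$
The last step holds because, by path induction, $\kappa$ commutes with every $\varepsilon$.

The bijection is the universal property of the pullback. By (6) and (3), we have $\kappa_{a\cdot s}\circ(t\cdot s)=\kappa_a\circ s^a\circ(t\cdot s)=(\kappa_a\circ t)\circ s$. ∎

**Intuition 10.** For a universe of sets, $V$ is the set of codes and $E=\sum_{u:V}\mathsf{el}(u)$. The lemma replaces a dependent function $t$ by the ordinary function $\xi\mapsto(a(\xi),t(\xi))$.

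For $s:Y\to X$ and $x:\mathsf{Tm}(a\cdot s)$, let $s*x:Y\to X.a$ be the unique morphism with $\pi_a\circ(s*x)=s$ and $\kappa_a\circ(s*x)=x$. Composing with $\pi_a$ and $\kappa_a$, and using (6), we get

$$(s*x)\circ r=(s\circ r)*(x\circ r),\qquad s^a\circ(r*x)=(s\circ r)*x.\tag{7}$$

## 5 The Universe Model Construction

From now on, $\mathsf U$ is a universe closed under unit and Σ-types.

**Construction 11** ([9]). The model $\mathsf{UnivMod}(\mathsf U)$ is given by the following data.

- A context is a code $\Gamma:\mathsf{Code}(\diamond)$. We write $|\Gamma|=\diamond.\Gamma$. A morphism $\Delta\to\Gamma$ is a morphism $|\Delta|\to|\Gamma|$ of $\mathcal C$. The empty context is $o=\mathbf 1^{\mathsf U}$.
- The set $\mathsf{Ty}(\Gamma)$ is $\mathsf{Code}(|\Gamma|)$, and the terms of $A$ are the elements of $\mathsf{tm}(\mathsf{el}(A))$. Substitution is given by $A\cdot s$ and $t\cdot s$.
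- The extension $\Gamma\triangleright A$ is $\Sigma^{\mathsf U}(\Gamma,A)$. It comes with the isomorphism
$$\theta_A=\psi_{\Gamma,A}:|\Gamma|.A\cong|\Gamma\triangleright A|.$$
- The projection is $p_A=\pi_A\circ\theta_A^{-1}$. Let $w$ be the variable of the comprehension category, that is, the section of $\mathsf{el}(A)[\pi_A]$ with $\pi_A.\mathsf{el}(A)\circ w=\mathsf{id}$. Then $q_A=|\Gamma\triangleright A|.(i_{p_A,A}\circ c)\circ w[\theta_A^{-1}]$.

We now represent every term $t$ of $A$ by the morphism $\kappa_A\circ t:\mathsf{Tm}(A)$. By Lemma 9 this is a bijection that respects substitution, and by path induction it respects transport. So whatever we prove for these morphisms holds for Construction 11 as stated.

By (C3) and (C1), we have $(p_A)^A\circ q_A=\pi_A.\mathsf{el}(A)\circ w\circ\theta_A^{-1}=\theta_A^{-1}$. Composing with $\kappa_A$ and using (6), we see that $q_A$ is represented by $\kappa_A\circ\theta_A^{-1}$. Thus, from here on, terms are morphisms into $E$, their substitution is composition, and

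$$p_A\circ\theta_A=\pi_A,\qquad q_A\circ\theta_A=\kappa_A.\tag{8}$$

As explained in Section 2, equations between terms no longer involve transport.

**Theorem 12.** *$\mathsf{UnivMod}(\mathsf U)$ is a CwF.*

*Proof.* Types and terms form sets, since they are subsets of hom-sets. Substitution is functorial on types by Lemma 5, and on terms because it is composition.

By (C1), morphisms $Y\to\diamond.\mathbf 1_\diamond$ correspond to sections of $\mathbf 1_\diamond[!_Y]\cong\mathbf 1_Y$, and there is exactly one of these. So $|o|\cong\diamond.\mathbf 1_\diamond$ is terminal in $\mathcal C$, and $o$ is a terminal context.

Since $\theta_A$ is invertible, (8) and Lemma 9 show that $p_A$ and $q_A$ form a pullback of $\tau$ along $\widehat A$. This is the universal property of context extension, with $\langle s,x\rangle=\theta_A\circ(s*x)$. ∎

#### Type Formers and Democracy

**Theorem 13.** *$\mathsf{UnivMod}(\mathsf U)$ is democratic.*

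*Proof.* The morphism $e:|o|\to\diamond$ is invertible, since both objects are terminal. Put $\overline\Gamma=\Gamma\cdot e$. The morphism $e^\Gamma:|o|.\overline\Gamma\to|\Gamma|$ is a pullback of $e$, so it is invertible too. The required isomorphism is $\theta_{\overline\Gamma}\circ(e^\Gamma)^{-1}:|\Gamma|\cong|o\triangleright\overline\Gamma|$. ∎

**Theorem 14.** *$\mathsf{UnivMod}(\mathsf U)$ has unit types.*

*Proof.* Put $\mathbf 1_\Gamma=\mathbf 1^{\mathsf U}\cdot{!_{|\Gamma|}}$. Lemma 5 gives $\mathbf 1_\Gamma\cdot s=\mathbf 1_\Delta$. The map $x\mapsto{!_{|\Gamma|}}*x$ is a bijection from $\mathsf{Tm}(\mathbf 1_\Gamma)$ to $\mathcal C(|\Gamma|,|o|)$, which has exactly one element. ∎

A type $B:\mathsf{Ty}(\Gamma\triangleright A)$ is a code over $|\Gamma\triangleright A|$, while $\Sigma^{\mathsf U}$ and $\Pi^{\mathsf U}$ expect a code over $|\Gamma|.A$. We therefore put $B^\circ=B\cdot\theta_A$.

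**Lemma 15.** *For $s:\Delta\to\Gamma$ we have*
$$s^+\circ\theta_{A\cdot s}=\theta_A\circ s^A,$$
*and hence $(B\cdot s^+)^\circ=B^\circ\cdot s^A$.*

*Proof.* Both sides are morphisms into the pullback $|\Gamma\triangleright A|$. By (8) and (6), both give $s\circ\pi_{A\cdot s}$ when composed with $p_A$, and both give $\kappa_{A\cdot s}$ when composed with $q_A$. So they are equal. The second claim follows by Lemma 5. ∎

In the next two proofs we use Definition 8 with
$$a=A,\qquad b=B^\circ,\qquad a'=A\cdot s,\qquad b'=B^\circ\cdot s^A=(B\cdot s^+)^\circ.$$

**Theorem 16.** *$\mathsf{UnivMod}(\mathsf U)$ has Σ-types.*

*Proof.* Put $\Sigma(A,B)=\Sigma^{\mathsf U}(A,B^\circ)$. By (4),
$$\Sigma(A,B)\cdot s=\Sigma^{\mathsf U}(a',b')=\Sigma(A\cdot s,B\cdot s^+).$$

Let $x:\mathsf{Tm}(A)$, and let $y$ be a term of $B\cdot\langle\mathsf{id},x\rangle=b\cdot(\mathsf{id}*x)$. Define
$$\mathsf{pair}(x,y)=m_{a,b}\circ((\mathsf{id}*x)*y),\qquad\text{where }m_{a,b}=\kappa_{\Sigma^{\mathsf U}(a,b)}\circ\psi_{a,b}.$$
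This is a composite of three bijections. The pullbacks of Lemma 9 for $a$ and $b$ show that $(x,y)\mapsto(\mathsf{id}*x)*y$ is a bijection onto the sections of $\pi_a\circ\pi_b$. The isomorphism $\psi_{a,b}$ lies over $|\Gamma|$, so it takes these bijectively to the sections of $\pi_{\Sigma(A,B)}$. Finally, $\kappa_{\Sigma(A,B)}$ takes those bijectively to $\mathsf{Tm}(\Sigma(A,B))$.

Composing the second equation of (4) with $\kappa_{\Sigma^{\mathsf U}(a,b)}$ and using (6) gives $m_{a,b}\circ(s^a)^b=m_{a',b'}$. Write $x'=x\circ s$ and $y'=y\circ s$. By (7),
$$\begin{aligned}\mathsf{pair}(x,y)\circ s&=m_{a,b}\circ((s*x')*y')\\&=m_{a,b}\circ(s^a)^b\circ((\mathsf{id}*x')*y')\\&=m_{a',b'}\circ((\mathsf{id}*x')*y')=\mathsf{pair}(x',y').\end{aligned}$$
Every term of $\Sigma(A,B)$ has the form $\mathsf{pair}(x,y)$, so this equation also says that both projections commute with substitution. ∎

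**Theorem 17.** *If $\mathsf U$ is closed under Π-types, then $\mathsf{UnivMod}(\mathsf U)$ has Π-types.*

*Proof.* Put $\Pi(A,B)=\Pi^{\mathsf U}(A,B^\circ)$. By (5),
$$\Pi(A,B)\cdot s=\Pi^{\mathsf U}(a',b')=\Pi(A\cdot s,B\cdot s^+).$$

Through Lemma 9, we regard $\ell_{a,b}$ as a bijection $\mathsf{Tm}(b)\to\mathsf{Tm}(\Pi^{\mathsf U}(a,b))$. The second equation of (5) then reads $\ell_{a,b}(z)\circ s=\ell_{a',b'}(z\circ s^a)$. Define
$$\lambda(y)=\ell_{a,b}(y\circ\theta_A).$$
Since $\theta_A$ is invertible, $\lambda$ is a bijection $\mathsf{Tm}(B)\to\mathsf{Tm}(\Pi(A,B))$. By Lemma 15,
$$\lambda(y)\circ s=\ell_{a',b'}(y\circ\theta_A\circ s^A)=\ell_{a',b'}(y\circ s^+\circ\theta_{A\cdot s})=\lambda(y\circ s^+).$$
Hence also $\lambda^{-1}(f\circ s)=\lambda^{-1}(f)\circ s^+$.

Put $\mathsf{app}(f,x)=\lambda^{-1}(f)\circ\langle\mathsf{id},x\rangle$. Then $\mathsf{app}(\lambda(y),x)=y\circ\langle\mathsf{id},x\rangle$. By (1),
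$$\begin{aligned}\mathsf{app}(f\circ s,x\circ s)&=\lambda^{-1}(f)\circ\langle s,x\circ s\rangle=\mathsf{app}(f,x)\circ s,\\ \mathsf{app}(f\circ p_A,q_A)&=\lambda^{-1}(f)\circ\langle p_A,q_A\rangle=\lambda^{-1}(f).\end{aligned}$$
These give the remaining two laws. ∎

Theorems 12, 13, 14, 16 and 17 together prove the Main Theorem.

## 6 Related Work

From Najmaei and Van der Weide [9] we take the statement, the hypotheses and the construction. The codes for the unit, Σ- and Π-types of the model, and the type $\overline\Gamma$, are theirs as well. Since the model is unchanged, so are their applications to sets, assemblies and presheaves. They mention that $\mathsf{el}$ could be presented as one type over $\diamond.\mathsf U$, but they carry out their proofs with sections.

Three parts of their argument have no counterpart in ours:

- the general translation from type formers presented by sections to type formers of a CwF;
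- the isomorphism $(\Gamma\triangleright A)\triangleright B\cong\Gamma\triangleright\Sigma(A,B)$ between nested Σ-codes, and the proof that it commutes with substitution;
- the chains of coercions in abstraction and application, and the calculations that move them past a substitution.

For the details of these parts, [9] refers to a Rocq development. The proof given here has not been machine-checked.

The squares of Lemma 9 form a universe in the sense of Voevodsky [11], from whom we also borrow the notation $s*x$. He starts from such squares and defines the lifts $s^a$ so that (6) holds. Here the lifts are given, and (6) has to be proved. Equations of the shape of Lemma 15 appear in his treatment of functoriality. His Π-structures [12], like the logical structure used by Kapulkin and Lumsdaine [8], are formulated in a locally cartesian closed category, which the Main Theorem does not provide.

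Collecting all terms into one object over the types is the idea behind natural models [2]. The closest precedent for our calculations is the elementary semantics of Hua and Xu [5]. There, terms are morphisms into a fixed object, type formers are bijections that commute with substitution, and stability of the eliminators is deduced from that of the constructors. We use the same devices. Their elementary models take this structure as given and admit every object as a context. We derive it from a universe in a comprehension category and carry it to the closed codes.

Ahrens, Lumsdaine and Voevodsky [1] construct CwFs from split type-categories in univalent foundations, and they transfer relative universes along functors. Their passage from sections to a presheaf of terms applies without a generic code, and its details are left to their formalisation. In our setting the generic code makes that presheaf representable, so its laws are those of composition. Closed terms also serve as contexts in the termification of Kaposi, Kovács and Kraus [7], which starts from a model that is already strict and has Π-types and a hierarchy of universes.

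## 7 Conclusion

We proved the universe model theorem from two facts. A universe in a comprehension category is a single morphism with compatible pullbacks. The Σ-code that extends a context decodes to another such pullback. The first fact makes substitution composition, and the second makes the comparison of the two context extensions commute with substitution. The laws for the type formers then follow directly from the closure hypotheses.
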